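\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Co}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{An elementary proof of the continuity of $s$-minimal functions}
\author{Claude}
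\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bucur, Dipierro, Lombardini and Valdinoci proved that minimizers of the $W^{s,1}$ seminorm are bounded and continuous inside the domain, provided that the exterior datum is continuous on a large connected collar. Their argument rests on the strict maximum principle for nonlocal minimal surfaces, which was obtained through blow-up, regularity theory and a Harnack inequality.

We give a short, self-contained proof that needs none of these tools. It compares one level set with small translations of another.

The strict maximum principle itself follows as a by-product.
\end{abstract}

\maketitle

\section{Introduction}

In variational problems with linear growth a minimizer may jump, and its continuity has to be read from the geometry of its level sets. The model case is that of functions of least gradient. There, Sternberg, Williams and Ziemer~\cite{SWZ} obtained continuous solutions by showing that distinct level surfaces cannot touch. Since these surfaces may be singular, this calls for the strict maximum principle of Simon~\cite{Simon}.

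A fractional version of the problem was studied by Bucur, Dipierro, Lombardini and Valdinoci. They showed in~\cite{BDLV20} that the level sets of a minimizer are nonlocal minimal sets in the sense of Caffarelli, Roquejoffre and Savin~\cite{CRS}. In~\cite{BDLV24} they deduced interior continuity from the strict maximum principle of Dipierro, Savin and Valdinoci~\cite{DSV}. The deduction is brief, but the principle behind it is not. Its proof involves blow-up and dimension reduction, the regularity theory of nonlocal minimal surfaces, a linearized equation on the limit cone, capacity and H\"older estimates, and the Harnack inequality of Cabr\'e and Cozzi~\cite{CC}. We know of no other route to the continuity theorem in the literature.
\medskip

The purpose of this note is to prove the theorem directly from the definition of minimizer. Only basic measure theory is used, and no result of the papers cited here is assumed.
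\medskip

We keep the notation of~\cite{BDLV24}. Let~$s\in(0,1)$ and let~$\Omega\subset\Rn$ be a bounded open set with Lipschitz boundary. All sets and functions are measurable. We write
\[
\Co\Omega:=\Rn\setminus\Omega,\qquad \Omega_r:=\{x\in\Rn:\dist(x,\Omega)<r\},\qquad Q(\Omega):=\R^{2n}\setminus(\Co\Omega)^2 .
\]
The space~$\W^{s,1}(\Omega)$ consists of the functions~$u\colon\Rn\to\R$ with~$u|_\Omega\in W^{s,1}(\Omega)$, and~$\W^{s,1}_\varphi(\Omega)$ consists of those that equal~$\varphi$ in~$\Co\Omega$.

\begin{definition}\label{def:min}
A function~$u\in\W^{s,1}(\Omega)$ is $s$-minimal in~$\Omega$ if
\begin{equation}\label{eq:min}
\iint_{Q(\Omega)}\big(|u(x)-u(y)|-|v(x)-v(y)|\big)\frac{dx\,dy}{|x-y|^{n+s}}\le0
\end{equation}
whenever~$v\in\W^{s,1}(\Omega)$ and~$v=u$ a.e.\ in~$\Co\Omega$.
\end{definition}

The following is~\cite[Theorem~1.2]{BDLV24}, with an explicit value of the constant~$\Theta$. As usual, continuity refers to a suitable representative.

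\begin{theorem}\label{thm:main}
Let~$\Theta:=2^{1/s}$. Let~$\Omega\subset\Rn$ be a bounded open set with Lipschitz boundary and let~$D>\Theta\diam(\Omega)$. Assume that~$\overline{\Omega_D}\setminus\Omega$ is connected and that~$\varphi\colon\Co\Omega\to\R$ satisfies~$\varphi\in C(\overline{\Omega_D}\setminus\Omega)$.

Then every $s$-minimal function~$u\in\W^{s,1}_\varphi(\Omega)$ belongs to~$C(\Omega)\cap L^\infty(\Omega)$.
\end{theorem}

No bound on~$\varphi$ is required outside~$\overline{\Omega_D}$. The behavior of~$u$ at~$\partial\Omega$, which is the subject of separate results in~\cite{BDLV24}, is not discussed here.

The core of the proof is the next statement. It concerns \emph{subsolutions}, that is, sets whose fractional perimeter cannot be lowered by removing a piece (see Definition~\ref{def:sub}). We denote by~$\cl(E)$ the set of points~$x$ such that~$|E\cap B_r(x)|>0$ for all~$r>0$.

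\begin{theorem}\label{thm:sep}
Let~$E$, $F\subset\Rn$ be disjoint subsolutions in an open set~$U$, with~$|\Co(E\cup F)|>0$.

Then~$\cl(E)\cap\cl(F)\cap U=\varnothing$.
\end{theorem}

In particular, we recover~\cite[Theorem~1.1]{DSV}:

\begin{corollary}\label{cor:smp}
Let~$E_1\subset E_2$ be $s$-minimal sets in a ball~$B$. If their measure theoretic boundaries have a common point in~$B$, then~$|E_2\setminus E_1|=0$.
\end{corollary}

The idea is to study the overlap~$A_h:=(E+h)\cap F$ for small~$h\in\Rn$, and never to look at the contact point through a blow-up. We remove a piece of~$A_h$ from both~$E+h$ and~$F$ and add the two resulting inequalities. The singular terms cancel. What remains says that the interaction of~$A_h$ with the gap between the two sets is bounded by an interaction of~$A_h$ \emph{with itself}. The former is linear in~$|A_h|$, while the latter is of higher order. This forces the overlap to vanish locally faster than any power of~$|h|$. At a contact point, on the other hand, the overlap is on average at least of order~$|h|^n$.
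\medskip

Several ingredients have a known origin. The reduction of continuity to the separation of level sets follows~\cite{SWZ,BDLV24}. Lemma~\ref{lem:level} and the $L^\infty$ bound are versions of results in~\cite{BDLV20}. Subsolutions and the density estimate of Lemma~\ref{lem:dens} come from~\cite{CRS}. We include short proofs of all these facts.

The cancellation just described is a weighted form of the submodularity identity for the fractional perimeter. The remainder in this identity was used to compare a set with its own deformed translates by Savin and Valdinoci~\cite{SV} and by Cinti, Serra and Valdinoci~\cite{CSV}. It also yields the ordering of minimizers with ordered exterior data, see~\cite{DFV}. Here the translation is rigid and the cut-off is placed in the test function. The step that we believe to be new is the resulting decay estimate, Proposition~\ref{prop:overlap}, together with its use to exclude contact points.
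\medskip

Section~\ref{sec:prelim} introduces subsolutions and proves two preliminary lemmas. Theorem~\ref{thm:sep} is proved in Section~\ref{sec:sep} and Theorem~\ref{thm:main} in Section~\ref{sec:cont}. Appendix~\ref{app}, which is not needed for these two theorems, contains the proof of Corollary~\ref{cor:smp}.

\section{Definitions and preliminaries}\label{sec:prelim}

Throughout, $B_r:=B_r(0)$ and~$\mu$ is the symmetric measure on~$\Rn\times\Rn$ given by
\[
d\mu:=\frac{dx\,dy}{|x-y|^{n+s}}.
\]
For~$E\subset\Rn$ we set
\[
p_E(x):=\int_{\Rn}\frac{|\chi_E(x)-\chi_E(y)|}{|x-y|^{n+s}}\,dy .
\]
Thus~$p_E\in L^1(U)$ means that~$E$ has finite fractional perimeter in~$U$. Note that~$p_{E\cap F}\le p_E+p_F$.

\begin{definition}\label{def:sub}
A set~$E\subset\Rn$ is a subsolution in the open set~$U$ if~$p_E\in L^1(U)$ and
\begin{equation}\label{eq:sub}
\iint_{E\times\Co E}\psi(x)\,d\mu\le\iint_{E\times E}\big(\psi(x)-\psi(y)\big)_+\,d\mu
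\end{equation}
for every nonnegative~$\psi\in W^{s,1}(\Rn)$ that vanishes outside~$E\cap U$.
\end{definition}

This property is preserved when~$E$ and~$U$ are translated or dilated together, and when~$U$ is made smaller.

Our main test functions are~$\psi=\eta\chi_A$, where~$A\subset E$, $p_A\in L^1(U)$, and~$\eta\ge0$ is Lipschitz with compact support in~$U$. They belong to~$W^{s,1}(\Rn)$, since
\[
|\psi(x)-\psi(y)|\le\eta(x)\,|\chi_A(x)-\chi_A(y)|+|\eta(x)-\eta(y)| .
\]
For such~$\psi$, inequality~\eqref{eq:sub} reads
\begin{equation}\label{eq:test}
\iint_{A\times\Co E}\eta(x)\,d\mu\le\iint_{A\times(E\setminus A)}\eta(x)\,d\mu+\iint_{A\times A}\big(\eta(x)-\eta(y)\big)_+\,d\mu ,
\end{equation}
and all three integrals are finite.

We also recall that a bounded Lipschitz set satisfies~$|\Omega\setminus(\Omega+z)|\le C\min\{1,|z|\}$, so that
\begin{equation}\label{eq:Omega}
\mu(\Omega\times\Co\Omega)=\int_{\Rn}\frac{|\Omega\setminus(\Omega+z)|}{|z|^{n+s}}\,dz<+\infty .
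\end{equation}

\begin{lemma}\label{lem:level}
If~$u$ is $s$-minimal in~$\Omega$, then~$\{u>t\}$ and~$\{u<t\}$ are subsolutions in~$\Omega$ for a.e.~$t\in\R$.
\end{lemma}

\begin{proof}
Since~$-u$ is also $s$-minimal, it suffices to consider~$E:=\{u>t\}$. The identity
\[
\int_\R|\chi_{\{u>t\}}(x)-\chi_{\{u>t\}}(y)|\,dt=|u(x)-u(y)|
\]
shows that~$\chi_E\in W^{s,1}(\Omega)$ for a.e.~$t$. For these~$t$ we have~$p_E\in L^1(\Omega)$, by~\eqref{eq:Omega}.

Let~$\psi$ be as in Definition~\ref{def:sub}, let~$v:=u-\eps\psi$ with~$\eps>0$, and put
\[
q_\eps(x,y):=\frac{|v(x)-v(y)|-|u(x)-u(y)|}{\eps}.
\]
Then~$|q_\eps|\le|\psi(x)-\psi(y)|$, which is $\mu$-integrable, and~$\iint q_\eps\,d\mu\ge0$ by~\eqref{eq:min}. On~$\Co E\times\Co E$ we have~$q_\eps=0$. On~$E\times\Co E$ we have~$u(x)>u(y)$ and~$\psi(y)=0$, so~$q_\eps\to-\psi(x)$ as~$\eps\to0$. By symmetry and dominated convergence,
\[
0\le\iint_{E\times E}|\psi(x)-\psi(y)|\,d\mu-2\iint_{E\times\Co E}\psi(x)\,d\mu .
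\]
By symmetry again, this is~\eqref{eq:sub}.
\end{proof}

\begin{lemma}\label{lem:dens}
There is~$c=c(n,s)>0$ such that, if~$E$ is a subsolution in~$U$, $x_0\in\cl(E)$ and~$\overline{B_r(x_0)}\subset U$, then~$|E\cap B_r(x_0)|\ge cr^n$.
\end{lemma}

\begin{proof}
Take any~$z$ with~$\overline{B_r(z)}\subset U$ and set~$m(\rho):=|E\cap B_\rho(z)|$. Let~$\delta\in(0,1/2)$, and suppose that
\begin{equation}\label{eq:small}
m(\rho)\le\tfrac12|B_{\delta\rho}|
\end{equation}
for some~$\rho\in(0,r]$. Then, for each~$x\in B_{\rho/2}(z)$, at least half of~$B_{\delta\rho}(x)$ lies in~$\Co E$. Hence~\eqref{eq:test}, with~$A:=E$ and~$\eta(x):=(\rho-|x-z|)_+$, gives
\[
\frac\rho2\,m\Big(\frac\rho2\Big)\,\frac{|B_1|}{2(\delta\rho)^s}\le m(\rho)\int_{\Rn}\frac{\min\{\rho,|y|\}}{|y|^{n+s}}\,dy=C\rho^{1-s}m(\rho),
\]
with~$C=C(n,s)$. Fixing~$\delta=\delta(n,s)$ small, we get~$m(\rho/2)\le2^{-n}m(\rho)$, so~\eqref{eq:small} also holds for~$\rho/2$.

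Consequently, if~\eqref{eq:small} holds for~$\rho=r$, it holds for all~$\rho=2^{-j}r$, and~$z$ is not a point of density one for~$E$. In other words, $|E\cap B_r(z)|>\frac12|B_{\delta r}|$ whenever~$z$ is a point of density one. By Lebesgue's theorem~$x_0$ is a limit of such points, and the claim follows with~$c:=\delta^n|B_1|/2$.
\end{proof}

\section{Overlap of translated sets and proof of Theorem~\ref{thm:sep}}\label{sec:sep}

The key estimate is the following.

\begin{proposition}\label{prop:overlap}
Let~$E$, $F$ be disjoint subsolutions in~$B_3$, and assume that~$G:=\Co(E\cup F)$ has positive measure. Then, for every~$N>0$,
\[
\big|(E+h)\cap F\cap B_{1/2}\big|=O(|h|^N)\qquad\text{as }h\to0 .
\]
\end{proposition}

\begin{proof}
For~$0<|h|<1$ we set
\[
E_h:=E+h,\qquad A_h:=E_h\cap F,\qquad G_h:=\Co(E_h\cup F).
\]
Both~$E_h$ and~$F$ are subsolutions in~$B_2$, and~$p_{A_h}\le p_{E_h}+p_F\in L^1(B_2)$. Below, $C$ denotes constants that depend only on~$n$, $s$ and~$\|p_E\|_{L^1(B_3)}$.
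\smallskip

\noindent\emph{Step 1: a rough bound.}
If~$x\in A_h$, then~$x-h\in E$ and~$x\notin E$. So at any~$y\in B_{|h|}(x)$ the value of~$\chi_E$ differs from~$\chi_E(x)$ or from~$\chi_E(x-h)$. As~$y$ is within distance~$2|h|$ of both points,
\[
p_E(x)+p_E(x-h)\ge|B_{|h|}|\,(2|h|)^{-n-s}.
\]
Integrating over~$A_h\cap B_2$ gives~$|A_h\cap B_2|\le C|h|^s$. Let~$\alpha:=s(1-s)/n$ and~$\rho:=|h|^{s/n}$. Treating~$|x-y|<\rho$ and~$|x-y|\ge\rho$ separately, we obtain, for every~$x\in\Rn$,
\begin{equation}\label{eq:rough}
\int_{A_h\cap B_2}\frac{dy}{|x-y|^{n+s-1}}\le C\rho^{1-s}+C|h|^s\rho^{1-n-s}\le C|h|^\alpha .
\end{equation}

\noindent\emph{Step 2: the cancellation.}
Let~$\eta\ge0$ be Lipschitz and vanish outside~$B_1$. We have the disjoint unions
\[
\Co E_h=G_h\cup(F\setminus A_h)\qquad\text{and}\qquad\Co F=G_h\cup(E_h\setminus A_h).
\]
Write~$I(S):=\iint_{A_h\times S}\eta(x)\,d\mu$ and~$R:=\iint_{A_h\times A_h}(\eta(x)-\eta(y))_+\,d\mu$. Applying~\eqref{eq:test} with~$A:=A_h$, first to~$E_h$ and then to~$F$, we find
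\begin{align*}
I(G_h)+I(F\setminus A_h)&\le I(E_h\setminus A_h)+R,\\
I(G_h)+I(E_h\setminus A_h)&\le I(F\setminus A_h)+R .
\end{align*}
All terms are finite, so adding gives~$I(G_h)\le R$. Since~$\eta(y)=0$ for~$y\notin B_2$, this is the same as
\begin{equation}\label{eq:cancel}
I(G_h)-I(A_h\setminus B_2)\le\iint_{A_h\times(A_h\cap B_2)}\big(\eta(x)-\eta(y)\big)_+\,d\mu .
\end{equation}

\noindent\emph{Step 3: the contribution of the gap.}
Let~$w(y):=(1+|y|)^{-n-s}$ and~$\kappa:=\frac12\int_Gw>0$. For~$x\in B_1$ we have~$|x-y|\le1+|y|$ for all~$y$, and~$|x-y|\ge(1+|y|)/3$ for~$y\notin B_2$. Therefore
\[
I(G_h)-I(A_h\setminus B_2)\ge\Big(\int_{G_h}w-3^{n+s}\int_{A_h}w\Big)\int_{A_h}\eta .
\]
Both~$A_h$ and~$G_h\Delta G$ are contained in~$E_h\Delta E$. Moreover~$\int_{E_h\Delta E}w\to0$ as~$h\to0$, because~$w$ is bounded and integrable and translations are continuous in~$L^1_{\rm loc}$. So the quantity in parentheses tends to~$2\kappa$. By~\eqref{eq:cancel}, there is~$h_0>0$, independent of~$\eta$, such that for~$0<|h|<h_0$
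\begin{equation}\label{eq:key}
\kappa\int_{A_h}\eta\le\iint_{A_h\times(A_h\cap B_2)}\big(\eta(x)-\eta(y)\big)_+\,d\mu .
\end{equation}

\noindent\emph{Step 4: iteration.}
For integers~$k\ge0$ let
\[
M_k:=\int_{A_h\cap B_1}(1-|x|)^k\,dx .
\]
Given~$k\ge1$, choose~$\eta(x):=(1-|x|)_+^k$. Then
\[
\big(\eta(x)-\eta(y)\big)_+\le k\,\chi_{B_1}(x)\,(1-|x|)^{k-1}\,|x-y| ,
\]
so~\eqref{eq:key} and~\eqref{eq:rough} yield~$\kappa M_k\le Ck|h|^\alpha M_{k-1}$. Since~$M_0\le|B_1|$, we conclude that
\[
|A_h\cap B_{1/2}|\le2^kM_k\le k!\,\Big(\frac{2C}{\kappa}\Big)^k|B_1|\,|h|^{k\alpha}.
\]
It remains to take~$k\ge N/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Suppose that~$\cl(E)\cap\cl(F)\cap U$ contains a point. After a translation and a dilation, this point is the origin and~$B_3\subset U$. For~$r\in(0,1/2)$, Fubini's theorem and Lemma~\ref{lem:dens} give
\[
\int_{B_{2r}}\big|(E+h)\cap F\cap B_r\big|\,dh=\int_{F\cap B_r}|E\cap B_{2r}(x)|\,dx\ge|F\cap B_r|\,|E\cap B_r|\ge c^2r^{2n}.
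\]
By Proposition~\ref{prop:overlap} with~$N:=n+1$, the left-hand side is~$O(r^{2n+1})$ as~$r\to0$. This is a contradiction.
\end{proof}

\section{Interior continuity and proof of Theorem~\ref{thm:main}}\label{sec:cont}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let~$d:=\diam(\Omega)$ and~$\Sigma:=\overline{\Omega_D}\setminus\Omega$, which is a compact set. We call~$t\in\R$ a \emph{good level} if~$\{u>t\}$ and~$\{u<t\}$ are subsolutions in~$\Omega$. By Lemma~\ref{lem:level}, the good levels are dense in~$\R$.

We first show that
\begin{equation}\label{eq:bound}
\min_\Sigma\varphi\le u\le\max_\Sigma\varphi\qquad\text{a.e.\ in }\Omega .
\end{equation}
Take a good level~$t>\max_\Sigma\varphi$, and let~$E:=\{u>t\}$ and~$A:=E\cap\Omega$. Since~$p_E\in L^1(\Omega)$ and~\eqref{eq:Omega} holds, we have~$\chi_A\in W^{s,1}(\Rn)$. Choosing~$\psi:=\chi_A$ in~\eqref{eq:sub} gives
\[
\mu(A\times\Co E)\le\mu\big(A\times(E\setminus\Omega)\big).
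\]
The set~$E$ does not meet~$\Sigma$. Hence, for~$x\in\Omega$, the annulus~$\{d<|y-x|<D\}$ lies in~$\Co E$, while~$E\setminus\Omega$ lies in~$\{|y-x|\ge D\}$. Integrating in polar coordinates, we obtain
\[
|A|\,(d^{-s}-D^{-s})\le|A|\,D^{-s}.
\]
As~$D^s>2d^s$, this forces~$|A|=0$. Letting~$t$ decrease to~$\max_\Sigma\varphi$ proves the upper bound in~\eqref{eq:bound}. The lower bound follows by considering~$-u$. In particular, $u\in L^\infty(\Omega)$.

Now, for~$x\in\Omega$, let
\[
\ell^-(x):=\lim_{r\to0}\essinf_{B_r(x)}u\qquad\text{and}\qquad\ell^+(x):=\lim_{r\to0}\esssup_{B_r(x)}u .
\]
The function~$\ell^-$ is lower semicontinuous, $\ell^+$ is upper semicontinuous, and~$\ell^-\le u\le\ell^+$ at the Lebesgue points of~$u$. So~$u$ has a continuous representative once we know that~$\ell^-=\ell^+$ in~$\Omega$.

Suppose instead that~$\ell^-(x_0)<a<b<\ell^+(x_0)$ for some~$x_0\in\Omega$ and some good levels~$a$, $b$. Then~$E:=\{u>b\}$ and~$F:=\{u<a\}$ are disjoint subsolutions in~$\Omega$, and~$x_0\in\cl(E)\cap\cl(F)$. By Theorem~\ref{thm:sep},
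\begin{equation}\label{eq:nogap}
\big|\{a\le u\le b\}\big|=0 .
\end{equation}

On the other hand, $\min_\Sigma\varphi<a<b<\max_\Sigma\varphi$ by~\eqref{eq:bound}. Since~$\Sigma$ is connected and~$\varphi$ is continuous on it, there are~$z\in\Sigma$ and~$r>0$ such that~$a<\varphi<b$ in~$\Sigma\cap B_r(z)$. This set has positive measure. Indeed, if~$z\in\partial\Omega$, this follows from the Lipschitz regularity of~$\partial\Omega$. Otherwise~$z\notin\overline\Omega$, and small balls centered at~$z$ avoid~$\Omega$ and meet the open set~$\Omega_D$. As~$u=\varphi$ in~$\Sigma$, this contradicts~\eqref{eq:nogap}.
\end{proof}

\appendix

\section{Nonlocal minimal sets and proof of Corollary~\ref{cor:smp}}\label{app}

Following~\cite{CRS}, a set~$E$ is $s$-minimal in a ball~$B$ if
\[
\Per_s(E,B):=\frac12\iint_{Q(B)}|\chi_E(x)-\chi_E(y)|\,d\mu
\]
is finite and does not decrease when~$E$ is modified inside~$B$. In this case~$\Co E$ is $s$-minimal too. The measure theoretic boundary of~$E$ is~$\cl(E)\cap\cl(\Co E)$.

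\begin{proof}[Proof of Corollary~\ref{cor:smp}]
We check that any $s$-minimal set~$E$ in~$B$ is a subsolution in~$B$. First, $\int_Bp_E\le2\Per_s(E,B)<+\infty$. Next, if~$A\subset E\cap B$, then
\[
0\le\Per_s(E\setminus A,B)-\Per_s(E,B)=\mu\big(A\times(E\setminus A)\big)-\mu(A\times\Co E).
\]
Given~$\psi$ as in Definition~\ref{def:sub}, we take~$A:=\{\psi>t\}$ and integrate over~$t>0$. The result is~\eqref{eq:sub}.

Thus~$E_1$ and~$\Co E_2$ are disjoint subsolutions in~$B$. By assumption, $\cl(E_1)$ and~$\cl(\Co E_2)$ meet in~$B$. Theorem~\ref{thm:sep} then shows that~$\Co(E_1\cup\Co E_2)=E_2\setminus E_1$ is a null set.
\end{proof}

\end{document}
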